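\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\oP}{\overline{P}}
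\newcommand{\oJac}{\overline{\mathrm{Jac}}}
\newcommand{\Fsm}{\sF^{\mathrm{sm}}}
\newcommand{\Ffl}{\sF^{\mathrm{fl}}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ks}{ks}

\title[Relative compactified Prym fibrations]{Relative compactified Prym fibrations associated to arbitrary smooth cubic fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every hyperk\"ahler compactification of the intermediate Jacobian fibration of a smooth cubic fourfold is a relative compactified Prym variety, locally in the smooth topology of the base. No normalization is needed, and the cubic may contain planes, cubic scrolls, hyperplane sections with corank 3 singularities, or cones. This extends theorems of Laza--Sacc\`a--Voisin for general cubics and of Dutta--Marquand for very good cubics. The main step is a flatness theorem for compactified Pryms of possibly reducible, non-planar curves.
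\end{abstract}
\maketitle

\subsection{The introduction}
Let $X\subset\bP^5$ be a smooth complex cubic fourfold, with hyperplane sections $Y_b$ for $b\in B\coloneqq(\bP^5)^\vee$. Over the open set $U\subset B$ of smooth sections, the intermediate Jacobians form a Lagrangian fibration $J_U\to U$ \cite{DonMar}. By a \textbf{hyperk\"ahler compactification} we mean a smooth projective hyperk\"ahler manifold $M$ with a morphism $\pi\colon M\to B$ that restricts to $J_U$ over $U$.

For general $X$, Laza, Sacc\`a and Voisin \cite{LSV} obtained such an $M$ by descending a relative compactified Prym variety. Sacc\`a \cite{Sac} proved that an $M$ of $OG10$-type exists for every $X$. Her proof uses the MMP and does not describe the fibers. Dutta and Marquand \cite{DM} showed that the normalization of the Prym model is a hyperk\"ahler compactification if $X$ is \textbf{very good}, meaning that it has no plane, no cubic scroll and no hyperplane section with a corank 3 singularity. This leaves out two divisors and a locus of codimension two in moduli \cite{MV26}. For those cubics some hyperplane section has no very good line, that is, no line giving an \'etale double cover of integral curves \cite{MV}, so the construction of \cite{LSV} is not available. Other descriptions were given by Bottini \cite{Bot} for general $X$, and by Mattei \cite{Mat}, up to a cover, for a general $X$ containing a plane.

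We remove all three hypotheses, as well as the normalization. Let $\Fsm$ be the variety of pairs $(\ell,b)$, where $\ell$ is a line in the smooth locus of $Y_b$. The map $\Fsm\to B$ is smooth and surjective. Projection from $\ell$ gives a reduced plane quintic $C$ and a double cover $\tC\to C$, with involution $\tau$.

\begin{theorem}\label{thm:main}
Let $X$ be any smooth cubic fourfold and let $\pi\colon M\to B$ be any hyperk\"ahler compactification. Every point of $\Fsm$ has an open neighborhood $T$ such that $M\times_BT$ is isomorphic over $T$ to a relative compactified Prym variety of $\tC_T\to C_T$, as in Definition~\ref{def:prym}. In particular, every scheme-theoretic fiber of $\pi$ is a compactified Prym variety of a double cover of a reduced plane quintic.
\end{theorem}

Here a relative compactified Prym variety is the closure of a component of the kernel of the norm map in a moduli space of semistable rank one sheaves. If $\ell$ is very good, the fiber is the integral compactified Prym of \cite{LSV}. Thus Theorem~\ref{thm:main} contains \cite[Theorem 1]{DM}. Irreducibility of the fibers cannot be part of the general statement, since it fails when $X$ contains a plane or a cubic scroll \cite{Bro,MV}.

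\begin{definition}
A line in the smooth locus of a cubic threefold $Y$ is \textbf{flat} if it lies in no plane contained in $Y$. We write $\Ffl\subset\Fsm$ for the open set of flat lines.
\end{definition}

Every $Y_b$ that is not a cone has flat lines. For a line that is not flat, the sheaves in Theorem~\ref{thm:main} are graded Clifford modules, consisting of two linked rank one sheaves on $\tC$. For flat lines they are ordinary sheaves, and there is a global statement with a converse.

Put $V\coloneqq{\rm H}^{2,2}_{\rm prim}(X,\bQ)$. By the Abel--Jacobi map, $\alpha\in V$ defines a $\bQ$-line bundle on the variety of lines $F(X)$, and hence on the family $\tC$ over $\Ffl$. Let $H$ be the pullback of $\sO_{\bP^2}(1)$. Consider the relative compactified Jacobian of rank one, degree zero, torsion free sheaves on $\tC$ that are semistable for the slope
\[
\mu_\alpha(L)=\frac{\chi(L)+\frac12(\alpha-\tau^*\alpha)\cdot[L]}{H\cdot[L]},
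\]
where $[L]$ is the $1$-cycle of $L$. Let $\oP_\alpha\to\Ffl$ be the reduced closure of the generic Prym variety in it.

\begin{theorem}\label{thm:global}
Let $X$ be any smooth cubic fourfold.
\begin{enumerate}
\item For every hyperk\"ahler compactification $M$ there is $\alpha\in V$ with $\oP_\alpha\simeq M\times_B\Ffl$.
\item For every $\alpha\in V$ we have $\oP_\alpha\simeq M_\alpha\times_B\Ffl$, where $M_\alpha$ is a normal projective variety with a small resolution by a hyperk\"ahler compactification. For $\alpha$ outside a locally finite union of affine hyperplanes, $M_\alpha$ is itself a hyperk\"ahler compactification.
\item If $X$ contains no plane and no cubic scroll, then $\Ffl=\Fsm$ and one can take $\alpha=0$ in (1).
\end{enumerate}
\end{theorem}

Both theorems rest on a result about cubic threefolds alone. In \S\ref{sec:models} we define a smooth space $\sT$ of cubic threefolds with a line. It includes every cubic with isolated singularities, with any line in its smooth locus. Let $\fS\to\sT$ be the stack of self-dual rank one modules, and let $\fP^\pm\subset\fS$ be the closures of the two components of the generic kernel of the norm.

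\begin{proposition}\label{prop:flat}
The stacks $\fP^\pm$ are smooth, and they are flat of relative dimension $5$ over $\sT$.
\end{proposition}

It follows that the Prym model over $T$ is normal and isomorphic to $M\times_BT$ in codimension one. We then choose the stability condition so that the polarizations agree. Except over cones, the closure also has a modular meaning.

\begin{proposition}\label{prop:moduli}
There is an open set $\sT'\subset\sT$ over which $\fS=\fP^+\sqcup\fP^-$. Every cubic threefold with isolated singularities that is not a cone contains a line giving a point of $\sT'$.
\end{proposition}

\begin{remark}
As in \cite{DM}, the existence of $M$ is an input, so we do not obtain a construction independent of the MMP. For very good lines, the analogue of Proposition~\ref{prop:flat} is in \cite[\S4]{LSV}; see also \cite[\S1.1]{Yu}. That case already suffices to remove the normalization for very good cubics.
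\end{remark}

\subsection{The new input}
The curve $\tC$ need not be planar, so the usual deformation theory of compactified Jacobians does not apply. We regard sheaves on $\tC$ as modules over the Clifford algebra of the conic bundle, as defined in \cite{Kuz}, and forget one of its three generators. The smaller algebra is a regular noncommutative surface, on which our self-dual modules are unobstructed. A Pfaffian recovers both the forgotten generator and the cubic (Lemma~\ref{lem:pfaffian}). This step is modeled on the spectral curves for $\mathrm{SO}(2n)$ in \cite{Hit,HN}.

The fiber dimension is then bounded using the Mukai--Bottacin pairing \cite{Bottacin} and a filtration argument like that of \cite{Gin}. The embedding in the compactified Jacobian uses the torus case of the method of \cite{Ser}.

\subsection{The models}\label{sec:models}
Let $\ell=\{x=0\}\subset\bP^4$, in coordinates $u_1,u_2,x_0,x_1,x_2$. A cubic $Y\supset\ell$ has equation $\sum_{i,j=1}^3a_{ij}(x)u_iu_j$, where $u_3=1$ and $A=(a_{ij})$ is symmetric. The block $A'=(a_{ij})_{i,j\le2}$ is linear, $a_{13}$ and $a_{23}$ are quadratic, and $a_{33}$ is cubic. Put $\delta=\det A'$. The cubic is smooth along $\ell$ exactly when, in suitable coordinates,
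\begin{equation}\label{eq:types}
A'=\begin{pmatrix}x_0&x_2\\x_2&x_1\end{pmatrix}\qquad\text{or}\qquad A'=\begin{pmatrix}x_0&0\\0&x_1\end{pmatrix}.
\end{equation}
The normal bundle of $\ell$ is then $\sO^{2}$ or $\sO(1)\oplus\sO(-1)$, respectively. Let $\sS\subset\bA^9$ be the open set of such blocks. Let $\sT\subset\bA^{31}$ be the open set where $A'\in\sS$ and $C=\{\det A=0\}$ is a reduced quintic. Let $\sT'\subset\sT$ be the open set where $\{\delta=0\}$ is a smooth conic not contained in $C$, and let $\sT^\circ\subset\sT'$ be the open set where $C$ is smooth.

Suppose that $Y$ has isolated singularities, none on $\ell$. By Bertini's theorem, the preimage of a general line under ${\rm Bl}_\ell Y\to\bP^2$ is a smooth surface. Its discriminant has simple zeros, so $A\in\sT$. Every $Y_b$ has isolated singularities, and any line on a general hyperplane section of $Y_b$ avoids them. Since ${\rm H}^1(N_{\ell/Y})=0$, the map $\Fsm\to B$ is smooth and surjective. Choosing coordinates gives maps from small open subsets of $\Fsm$ to $\sT$.

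\smallskip
A \textbf{graded sheaf} on $\bP^2$ is a sequence of coherent sheaves $F=(F_n)_{n\in\bZ}$ with $F_{n+2}=F_n(1)$. Thus the $x_i$ have degree $2$. Let $\sB$ be the graded Clifford algebra with generators $e_1,e_2,e_3$ of degrees $1,1,3$ and relations $e_ie_j+e_je_i=2a_{ij}$. Let $\sA\subset\sB$ be the Clifford algebra of $A'$. Put
\[
z=e_1e_2-a_{12},\qquad g=a_{23}e_1-a_{13}e_2,\qquad d=ze_3-g .
\]
Then $z$ anticommutes with $e_1$ and $e_2$. The element $d$ is the antisymmetrization of $e_1e_2e_3$ and is central. We have
\begin{equation}\label{eq:identities}
z^2=-\delta,\qquad -d^2=\det A=\delta a_{33}-g^2 .
\end{equation}
Let $*$ be the anti-involution fixing the $e_i$. It negates $z$ and $d$.

Set $\Lambda=\sB/d\sB$. It is the cokernel of a fiberwise injective map of vector bundles, so it is flat over $\sT$ with pure one-dimensional fibers. Where $A$ has rank $2$, it is the Clifford algebra of a nondegenerate binary form on $C$. Hence $\Lambda_0$ is commutative and reduced, and $\tC\coloneqq\Spec\Lambda_0$ extends the usual double cover, with $\tau=*$.

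A \textbf{rank one module} is a graded $\Lambda$-module $F$, pure of dimension one, such that $F_0$ has rank one on each component of $\tC$, with $\chi(F_0)=-10$ and $\chi(F_1)=-5$. These are the invariants of $\Lambda$.

The line $\ell$ is flat exactly when $A$ vanishes at no point of $\bP^2$. Otherwise $A$ vanishes at a single point, by \eqref{eq:types}. Where $A\neq0$, the algebra $\Lambda$ locally has an odd unit. There $F\mapsto F_0$ is an equivalence with sheaves on $\tC$, and $F_1=\sL\otimes F_0$, where $\sL$ is the invertible right $\Lambda_0$-module $\Lambda_1$. Writing Picard groups additively, we have $\sL+\tau^*\sL=H$. We put $\kappa=\frac12(\sL-\tau^*\sL)$.

Define the dual of a pure one-dimensional module by $(F^D)_n=\mathcal{E}xt^1(F_{-n},\sO_{\bP^2}(-5))$, with the algebra acting through $*$. A \textbf{self-dual module} is a module with a symmetric isomorphism $F\simeq F^D$. This defines $\fS$. Over $\sT^\circ$, a self-duality is a trivialization of $\Nm F_0$. So $\fS$ is there a $\mu_2$-gerbe over $\ker\Nm$, which has two components \cite{Mum}. Their reduced closures are $\fP^\pm$.

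\smallskip
Let $T\to\sT$ be a morphism from a variety. Fix a rational number $0<\gamma<1$ and a $\bQ$-line bundle $N$ on $\tC_T$ with $\tau^*N=-N$. Define
\[
\mu(F)=\frac{(1-\gamma)\chi(F_0)+\gamma\chi(F_1)+N\cdot[F_0]}{H\cdot[F_0]} .
\]
Serre duality gives $\mu(F^D)=\gamma-2-\mu(F)$, so duality preserves semistability.

For $r$ sufficiently divisible, let $E$ be the direct sum of the line bundle $rN$ and a trivial bundle of rank $(1-\gamma)r-1$. The functor $F\mapsto F^\sharp=(E\otimes F_0)\oplus F_1^{\oplus\gamma r}$ is a Morita equivalence onto modules over a coherent sheaf of algebras on $T\times\bP^2$. It turns $\mu$ into the usual slope. By \cite[Theorem 4.7]{Sim}, semistable rank one modules therefore have a GIT moduli space $\oJac_{\gamma,N}$, projective over $T$. Let $p$ be the Hilbert polynomial of $F^\sharp$. For $m\gg n\gg0$, the GIT polarization is
\begin{equation}\label{eq:GIT}
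p(n)\det R\Gamma(F^\sharp(m))-p(m)\det R\Gamma(F^\sharp(n)).
\end{equation}

\begin{definition}\label{def:prym}
Suppose that the image of $T$ meets $\sT^\circ$. A \textbf{relative compactified Prym variety} is the reduced closure $\oP\subset\oJac_{\gamma,N}$ of one of the two components of $\ker\Nm$ over the generic point of $T$. Its fibers are called compactified Prym varieties.
\end{definition}

By Proposition~\ref{prop:embedding} below, a fiber depends only on $A$, the component, $\gamma$ and the multidegree of $N$. It does not depend on the family.

\smallskip
We use two known facts about the \textbf{hyperk\"ahler models}. First, let $U_1\subset B$ be the locus of sections with at most one node. Its complement has codimension at least two, and a general line on such a section is very good. There is a smooth extension $\overline J_{U_1}$ of $J_U$, projective over $U_1$ with integral fibers, whose pullback to the space of very good lines is the relative compactified Prym variety (\cite[\S\S2, 4, 5]{LSV}, \cite[Lemma 1.2]{Sac}). The compactification of \cite[Theorem 1.6]{Sac} contains $\overline J_{U_1}$ and is flat over $B$. Birational hyperk\"ahler manifolds are isomorphic in codimension one, so every $M$ is isomorphic to $\overline J_{U_1}$ in codimension one. In particular, vertical divisors on $M$ are pulled back from $B$.

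Second, let $J$ be the generic fiber of $J_U$. We identify it with $\Pic^0$ of the generic Fano surface and, by restriction to $\tC$, with the generic Prym variety \cite[Chapter 5]{Huy}. The Abel--Jacobi map identifies $V$ with $J(\bC(B))\otimes\bQ$ \cite[Theorem 5.1]{Sac}.

For a degree zero line bundle $\xi$ on the generic curve $\tC$, let $\theta_\xi$ be the theta bundle $L\mapsto\det R\Gamma(L\otimes H\otimes\xi)^{-1}$ on its Jacobian. By the theorem of the square, this extends affinely to rational $\xi$. The class $\theta_0$ is symmetric because $\omega_{\tC}=2H$. The monodromy on ${\rm H}^3(Y_b,\bC)$ is irreducible, so $J$ has Picard number one. Hence every ample class on $J$ is a positive multiple of $\theta_\alpha$ for some $\alpha\in V$. We write $\Theta_\alpha$ for the extension of $\theta_\alpha$ to $M$, which is unique modulo $\pi^*\Pic(B)_\bQ$.

\subsection{The Pfaffian}
Fix $A'\in\sS$. Where $A'\ne0$, graded $\sA$-modules are sheaves on the smooth surface $z^2=-\delta$. At a zero of $A'$, the elements $e_1,e_2$ of \eqref{eq:types} anticommute, and they form a regular sequence generating the radical. Thus every coherent graded $\sA$-module is perfect. Until the end of \S\ref{sec:flatness}, $\Hom$ and $\Ext$ refer to graded $\sA$-modules.

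Let $\lambda(a)$ be the coefficient of $z$ in $a\in\sA$, in the basis $1,e_1,e_2,z$. The form $\lambda(ab)$ is perfect, and
\[
\lambda(ab)=(-1)^{|a||b|}\lambda(ba),\qquad\lambda(a^*)=-\lambda(a).
\]
For an endomorphism $\phi$ of a free module with generators of degrees $n_i$, the formula $\sum(-1)^{n_i}\lambda(\phi_{ii})$ therefore defines a cyclic trace with values in $\sO(-1)$. It extends to perfect complexes. Serre duality on $\bP^2$ now gives perfect pairings
\begin{equation}\label{eq:serre}
\Ext^i(F,F)\times\Ext^{2-i}(F,F(-2))\longrightarrow\bC,\qquad(a,b)\mapsto\tr(b\circ a).
\end{equation}

If $F$ is self-dual, taking adjoints is an involution of $R\mathcal{H}om(F,F)$. Let $K$ be its skew summand, and mark the skew parts of $\Ext$ groups by a minus sign. The trace is invariant under adjoints: the identity $\lambda(a^*)=-\lambda(a)$ contributes one sign, and the shift by $1$ in the definition of $F^D$ contributes another. Hence \eqref{eq:serre} is perfect on skew parts.

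The stack of self-dual modules is the fixed point stack of duality. Its infinitesimal automorphisms, deformations and obstructions relative to $\sS$ thus lie in $\Ext^i(F,F)^-$ for $i=0,1,2$. Let $\fH\to\sS$ be the stack of self-dual $\sA$-modules with $F_0$ of multiplicity $10$ and $\Ext^2(F,F)^-=0$. It is smooth over $\sS$.

\begin{lemma}\label{lem:unobstructed}
If $F\in\fS$, then $\mathcal H^0(K)$ has rank one on $C$ and $\Hom(F,F(-2))^-=0$. Hence forgetting $e_3$ defines a morphism $\fS\to\fH$.
\end{lemma}
\begin{proof}
At a generic point of $C$, the algebra $\sA$ has an odd unit and $F_0$ is a nondegenerate binary quadratic space. A skew endomorphism of $F$ is thus determined by an element of the line $\mathfrak{so}(F_0)$. The anti-invariant elements of $\Lambda_0$ realize this line.

If $\phi\colon F\to F(-2)$ is skew, then $\det\phi|_{F_0}$ is a regular section of $\sO(-4)$ on the normalization of $C$. So it vanishes. Nonzero elements of $\mathfrak{so}_2$ are invertible, hence $\phi=0$. The last claim follows from \eqref{eq:serre}.
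\end{proof}

Fix a connected component $\fH_0\subset\fH$ containing a module whose support has no component in common with $\{\delta=0\}$.

\begin{lemma}\label{lem:pfaffian}
Let $Z\to\fH_0$ be a smooth morphism from a connected scheme, with family $F$. Locally on $Z$, the block $A'$ extends to a matrix $A$, and $F$ to a self-dual $\Lambda$-module, so that $(\det A)^2$ generates the Fitting ideal of $F_0$ on $Z\times\bP^2$. All such extensions are obtained from one of them by
\begin{equation}\label{eq:torsor}
(\det A,\ g,\ e_3)\longmapsto(c^2\det A,\ cg+zw,\ ce_3+w),
\end{equation}
where $c\in\sO_Z^\times$ and $w=w_1(x)e_1+w_2(x)e_2$ with $w_i$ linear.
\end{lemma}
\begin{proof}
The sheaves $F_n$ have projective dimension one on $Z\times\bP^2$. The divisor $\{\delta=0\}$ is irreducible, and it is not in their support because $\fH_0$ is irreducible. So $z$ is injective on $F$, and $F/zF$ has projective dimension at most two. The locus $\Sigma=\{A'=0\}\subset Z\times\bP^2$ has codimension at least three, since $Z$ is smooth over $\sS$. Thus neither $F$ nor $F/zF$ has sections supported on $\Sigma$.

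\emph{Step 1: a skew presentation.} Let $R$ be the local ring of $Z\times\bP^2$ at a point of $\{\delta=0\}\setminus\Sigma$. Then $R'=R[z]$ is a regular local ring. Let $k$ and $k'$ be the fraction fields. The self-duality is a perfect symmetric pairing $\beta\colon F_0\times F_0\to k/R$ for which $z$ is skew. Hence
\[
h(v,v')=\beta(zv,v')+z\beta(v,v')\in k'/R'
\]
is perfect, $R'$-linear in $v$, and satisfies $h(v',v)=-h(v,v')^*$.

Choose minimal generators $v_1,\dots,v_n$ of $F_0$ over $R'$, and a square matrix $\Phi$ whose rows are the relations. Lift $(h(v_i,v_j))$ to a skew-hermitian matrix $\Psi$ over $k'$. The product $\Phi\Psi$ has entries in $R'$, and perfectness gives $\Phi\Psi R'^n+\Phi R'^n=R'^n$. By minimality and Nakayama's lemma, $\Phi\Psi$ is invertible. So we may replace $\Phi$ by the skew-hermitian matrix $\Psi^{-1}$.

Modulo $z$, the matrix $\Phi$ is skew-symmetric with nonzero determinant. Hence $n$ is even, and $\det\Phi=(\det\Phi)^*$ lies in $R$. Modulo $z$, this determinant is the square of the Pfaffian, and the Pfaffian annihilates $F/zF$.

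Away from $\delta=0$, the double cover $z^2=-\delta$ is \'etale, and the divisor of $F_0$ on it is invariant by self-duality. Together with the above, this shows that the divisor of $F_0$ descends to $(Z\times\bP^2)\setminus\Sigma$. Its closure is half of the Fitting divisor. Locally on $Z$, it is given by a family of quintic forms $f$, and $fF=0$.

\emph{Step 2: a global Pfaffian.} The algebra $\sA/z\sA$ is commutative. It corresponds to the graded coordinate ring of
\[
\Delta=\{a_{ij}(x)=e_ie_j\text{ for }i,j\le2\}\subset Z\times\bA^5 .
\]
By \eqref{eq:types}, the fibers of $\Delta\to Z$ are $\bA^2$ or $\{e_1e_2=0\}\subset\bA^3$. So $\Delta$ is a complete intersection, flat over $Z$ with reduced fibers. It is smooth outside the codimension two locus $x=0$, and hence normal. The locus $e_1=e_2=0$ also has codimension two. By Step 1, the divisor of $f$ on $\Delta$ is therefore divisible by $2$.

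The generic fiber of $\Delta$ is $\bA^2$, so $f=cg_0^2$ with $c\in\bC(Z)$ and $g_0\in\bC(Z)[e_1,e_2]$. The divisor of $c$ is even, since the fibers are reduced. After shrinking $Z$ and multiplying $f$ by a unit, normality gives $f=-\bar g^2$ for a regular function $\bar g$ of degree $5$ on $\Delta$. Off $\Sigma$, this function is locally a unit multiple of the Pfaffian, so it annihilates $F/zF$ everywhere.

\emph{Step 3: the third generator.} Lift $\bar g$ to $g=a_{23}e_1-a_{13}e_2$. The scalar $f+g^2$ lies in $z\sA$, so it equals $\delta a_{33}$ for a cubic form $a_{33}$. This defines $A$, and $\det A=f$ by \eqref{eq:identities}. Since $gF\subset zF$, we can set $e_3=z^{-1}g$ on $F$. Then
\[
e_3^2=g^2/\delta=a_{33},\qquad e_ie_3+e_3e_i=z^{-1}(ge_i-e_ig)=2a_{i3}\quad(i=1,2).
\]
Moreover, $d$ acts as zero and $e_3$ is self-adjoint.

In any other extension, $\det A$ is multiplied by a unit. By \eqref{eq:identities}, $\bar g$ is then multiplied by a square root $c\in\sO_Z^\times$ of that unit. Since $e_3=z^{-1}g$, this gives \eqref{eq:torsor}.
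\end{proof}

Over the open part of $\fH_0$ where $f$ is reduced, these extensions form a bundle $\fP$ with fiber $\bG_m\times\bA^6$. The stack $\fP$ is smooth and irreducible. Its modules have length two at the generic points of $C$ and are self-dual, so they have rank one on $\tC$. We obtain a morphism $\fP\to\fS$.

\begin{lemma}\label{lem:closed}
The morphism $\fP\to\fS$ is a closed immersion. Over $\sT'$, it identifies $\fP$ with the preimage of $\fH_0$ in $\fS$.
\end{lemma}
\begin{proof}
That preimage is open and closed, so we work over a chart $Z$ with one extension $(f,g,e_3)$. The map $(c,w)\mapsto(cg+zw,ce_3+w)$ goes from $Z\times\bA^7$ to the linear $Z$-scheme of pairs consisting of a degree $5$ element of $\sA$ and a degree $3$ operator on $F$.

This map is injective on fibers. Indeed, a nonzero element of the kernel has $c\neq0$, so it gives an extension with $g=0$ and $e_3=0$. Then the nonzero cubic $a_{33}=\det A/\delta$ annihilates $F$, whose support is a reduced quintic. This is impossible. The map is therefore a closed immersion. Inside $\fS\times_\fH Z$, we cut out $\fP\times_\fH Z$ by requiring $(g,e_3)$ to lie in its image and $\det A$ to equal $c^2f$. The second condition forces $c\ne0$.

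Now take a point of $\fS\times_\fH Z$ over $\sT'$, with values in a local Artin ring, with matrix $A$ and element $g_A$. Both $(\det A)^2$ and $f^2$ define the Fitting divisor, as can be checked at the generic points of $C$. Hence $\det A=c^2f$ for a unit $c$, and $\bar g_A^2=c^2\bar g^2$ in the polynomial ring in $e_1,e_2$. On the closed fiber $\bar g_A\neq0$, because $\delta$ does not divide $\det A$. Thus $\bar g_A=\pm c\bar g$. As $z$ is injective on $F$, the point lies in $\fP$.
\end{proof}

\subsection{The flatness}\label{sec:flatness}

\begin{lemma}\label{lem:dimension}
If $\fH_0$ has relative dimension $20$ over $\sS$, then $\fP\to\sT$ is flat of relative dimension $5$.
\end{lemma}
\begin{proof}
The stack $\fP$ is smooth of dimension $9+20+7=36$, and $\dim\sT=31$. It suffices to show that each fiber $\fP_A$ has dimension at most $5$.

Let $Z$ be a smooth chart of a dense open part of a reduced component of $\fP_A$, and let $F$ be the module at a general point $\zeta\in Z$. Let $W\subset\Ext^1(F,F)^-$ be the image of the Kodaira--Spencer map $\ks_F$, and put $\nu=\dim\Hom(F,F)^-$. By \eqref{eq:torsor}, the representable map $\fP_A\to\fH$ has finite fibers. So the component has dimension $\dim W-\nu$. By assumption, $\dim\Ext^1(F,F)^-=20+\nu$.

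Let $s$ be a general quadratic form on $\bP^2$, and consider
\[
s\colon\Ext^1(F,F(-2))^-\longrightarrow\Ext^1(F,F)^- .
\]
The conic $\{s=0\}$ meets $C$ in ten points. Lemma~\ref{lem:unobstructed} and the triangle $K(-2)\to K\to K|_{s=0}$ show that $\dim\ker s=10-\nu$. We claim that $W$ lies in the image of $s$, and that $s^{-1}(W)$ is orthogonal to $W$ under \eqref{eq:serre}. The claim gives
\[
\dim W+(\dim W+10-\nu)\le20+\nu,
\]
which is the required bound.

Each rank one module embeds in $\Lambda(n)$ for $n\gg0$, with finite length cokernel. After shrinking $Z$, we thus have a flat family of sequences $0\to F\to\Lambda(n)\to G\to0$ with constant middle term. The general form $s$ is invertible on $G$ near $\zeta$. Let $\partial\in\Ext^1(G,F)$ be the extension class. A vector $v\in T_\zeta Z$ gives a map $\phi_v\colon F\to G$, and up to fixed signs
\[
\ks_F(v)=\partial\circ\phi_v,\qquad\ks_G(v)=\phi_v\circ\partial .
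\]
The skew part of $\partial\circ s^{-1}\phi_v$ is then a preimage of $\ks_F(v)$ under $s$. Since $\ker s$ is orthogonal to the image of $s$, it remains to prove the vanishing of
\[
\tr(\partial\circ s^{-1}\phi_v\circ\partial\circ\phi_{v'})=\pm\tr\bigl(s^{-1}\ks_G(v)\circ\ks_G(v')\bigr).
\]

The right side is an alternating form in $v$ and $v'$. It is additive in filtrations of the family $G$ with flat quotients, since the Kodaira--Spencer classes are then triangular. After a generically finite base change, $G$ has such a filtration with simple quotients near a general point. Only finitely many simple graded $\Lambda$-modules lie over each point of $C$. So each simple quotient varies in at most one dimension, and its Kodaira--Spencer map has rank at most one. The alternating form therefore vanishes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
Each of the two components of $\fS$ over $\sT^\circ$ maps to a single component $\fH_0$. By Lemma~\ref{lem:closed}, it is open in the corresponding smooth irreducible closed substack $\fP\subset\fS$. Hence $\fP=\fP^\pm$, and $\dim\fP=31+5$. So $\fH_0$ has relative dimension $20$, and Lemma~\ref{lem:dimension} applies.
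\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moduli}]
Let $F$ be a point of $\fS$ over $\sT'$. By Lemma~\ref{lem:closed}, $\fS$ agrees near $F$ with the stack $\fP$ of some component $\fH_0$. Regard $F_0$ as a sheaf on the smooth quadric $z^2=-\delta$, with covering involution $\iota$. It has $c_1=(5,5)$ and $\chi=-10$.

Up to a fixed twist, shift and sign, $R\mathcal Hom(F,F)$ is $\iota^*F_0\otimes^LF_0$, with the involution exchanging the factors. By the holomorphic Lefschetz formula, the Euler characteristic of its skew part depends only on the Chern character of $F_0$. It therefore equals $-20$, as it does over $\sT^\circ$. By Lemma~\ref{lem:dimension}, $\fP$ dominates $\sT$, so it is $\fP^+$ or $\fP^-$. These are distinct, so they lie over different components of $\fH$ and are disjoint.

Suppose that $Y$ is not a cone. Then the lines through a general point $y\in Y$ avoid the singular points and have trivial normal bundle. The Gauss map of $Y$ is generically finite. Otherwise its fibers would be linear spaces meeting the finite singular locus, and $Y$ would be a cone.

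Take a line through $y$. If $\delta$ divides $\det A$, then $g\in z\sA$, and a change of the $u_i$ by linear forms in $x$ gives $a_{13}=a_{23}=0$. The second fundamental form then has rank at most two along the line. This contradicts the choice of $y$, so $A\in\sT'$.
\end{proof}

\subsection{The Prym model}
We now pass from stacks to the varieties of Definition~\ref{def:prym}. Good moduli spaces commute with base change, and they inherit flatness and normality from the stack \cite{Alp}.

\begin{proposition}\label{prop:embedding}
The variety $\oP$ is the good moduli space of the semistable part of $\fP^\pm\times_\sT T$. In particular, it is flat over $T$.
\end{proposition}
\begin{proof}
We show that the semistable part $\fS^{ss}_T$ of $\fS\times_\sT T$ has a good moduli space that is a closed subscheme of $\oJac=\oJac_{\gamma,N}$. The same then holds for its closed substack coming from $\fP^\pm$. By Proposition~\ref{prop:flat}, the resulting subscheme is flat over $T$, so it is the closure of its generic fiber.

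Work \'etale locally on $T$. Choose a finite $\tau$-stable set $I$ of disjoint sections of $\tC_T$, lying over the smooth locus of $C_T\to T$ and meeting every component of every fiber. Let $Z$ parametrize semistable rank one modules with trivializations of $F_0$ along $I$. These objects have no automorphisms. Thus $Z$ is affine over $\oJac$, and $\oJac=Z/\!\!/\bG$ with $\bG=\bG_m^I$. Write $\epsilon_p$, for $p\in I$, for the basic characters.

Duality defines an involution $\sigma$ of $Z$, compatible with the involution $\epsilon_p\mapsto-\epsilon_{\tau p}$ of $\bG$. An isomorphism $F\simeq F^D$ preserving the trivializations is unique, and hence symmetric. So $\fS^{ss}_T=[Z^\sigma/\bG^\sigma]$. We must show that $\sO(Z)^\bG\to\sO(Z^\sigma)^{\bG^\sigma}$ is surjective, locally on $\oJac$.

A closed orbit corresponds to a sum $F=\bigoplus F^i$ of stable modules, no two of which share a component of their supports. The coordinate ring of the orbit is generated by characters $\epsilon_p-\epsilon_q$. Its normal space is an extension of a subspace of the tangent space of $T$ by $\bigoplus\Ext^1_\Lambda(F^i,F^j)$. So the weights of the stabilizer on it are also restrictions of such characters. By Luna's slice theorem and Nakayama's lemma, $\sO(Z)$ is locally generated by functions of weights $\epsilon_p-\epsilon_q$, where $p=q$ is allowed.

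Picture a function $y$ of weight $\epsilon_p-\epsilon_q$ as an edge with ends labeled $p$ and $\tau q$. The function $\sigma^*y$ has weight $\epsilon_{\tau q}-\epsilon_{\tau p}$, so it is the same edge reversed. It agrees with $y$ on $Z^\sigma$. In a $\bG^\sigma$-invariant monomial, each label $p$ occurs as often as $\tau p$. Matching these ends arranges the edges into cycles. Orient each cycle, replacing $y$ by $\sigma^*y$ where necessary. The new monomial is $\bG$-invariant and has the same restriction to $Z^\sigma$.
\end{proof}

Now let $T\subset\Fsm$ be open. For $\varepsilon=\pm1$ and $m\in\bZ$, the map
\[
j(L)=L^{\varepsilon}\otimes(\sL\otimes\tau^*\sL^{-1})^m
\]
identifies $J_{\bC(T)}$ with a component of $\ker\Nm$. It satisfies $j^*\theta_\xi=\theta_{\varepsilon(\xi+2m\kappa)}$. Let $\oP\subset\oJac_{\gamma,N}$ be the closure of that component.

\begin{proposition}\label{prop:comparison}
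Suppose that $\varepsilon(N+(\gamma+2m)\kappa)=\alpha$ on the generic curve $\tC$, for some $\alpha\in V$. Then, for any hyperk\"ahler compactification $M$, the map $j$ extends to an isomorphism
\[
T\times_B\Proj_B\bigoplus_{n}\pi_*\sO_M(n\Theta_\alpha)\xrightarrow{\ \sim\ }\oP,
\]
where $n\geq0$ runs over sufficiently divisible integers.
\end{proposition}
\begin{proof}
We first note that $\tau$ preserves each component of $\tC$ whenever $Y$ is $\bQ$-factorial. Indeed, ${\rm Bl}_\ell Y$ is then $\bQ$-factorial, and its Picard group is generated by pullbacks from $\bP^4$ and $\bP^2$. So the two lines $l_1,l_2$ of a singular conic are numerically equivalent. If the cover split over a component of $C$, they would sweep out distinct surfaces $S_1,S_2$. Then $S_1\cdot l_2>0$ and $S_1\cdot(l_1+l_2)=0$, a contradiction.

In particular, $N$ and $\kappa$ have multidegree zero over $U$. There $\tC$ is connected and nodal with $\omega_{\tC}=2H$ \cite{Bea}, so line bundles of multidegree zero are stable. Restriction from the Fano surface gives a homomorphism from the abelian scheme $J_U\times_BT$ to the relative Jacobian. It is generically injective, hence injective on torsion in every fiber, hence a closed immersion. So $j$ identifies $J_U\times_BT$ with $\oP$ over $U$.

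The general point of any divisor of $T$ lying over $B\setminus U$ is a very good line on a one-nodal cubic. There $\tC$ is integral, and $\oP$ is a translate of the compactified Prym of \cite{LSV}. Hence there is an open set $T_1\subset T$, with complement of codimension at least two, over which $\oP$ consists of stable modules and equals the smooth variety $\overline J_{U_1}\times_BT_1$.

By Proposition~\ref{prop:flat}, the stack $\fP^\pm\times_\sT T$ is flat over $T$ and is a local complete intersection. Over $T_1$, its semistable part is a $\mu_2$-gerbe over $\oP$, and so is smooth. By Serre's criterion the semistable part is normal. By Proposition~\ref{prop:embedding}, $\oP$ is normal and flat over $T$. It is therefore isomorphic to $M\times_BT$ in codimension one.

On the generic fiber, the polarization \eqref{eq:GIT} has the form $L\mapsto\det R\Gamma(L\otimes u)$, where $u$ is a $K$-class of negative rank with $\chi(u)=0$. Modulo $\bQ H$, we have $c_1(u)/\mathrm{rk}(u)=N+\gamma\sL$. The condition $\chi(u)=0$ then gives $c_1(u)/\mathrm{rk}(u)=H+N+\gamma\kappa$. So the polarization is a positive multiple of $\theta_{N+\gamma\kappa}$, whose pullback by $j$ is $\theta_\alpha$.

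All vertical divisors are pulled back from $T$. Hence $\Theta_\alpha$ corresponds to a relatively ample $\bQ$-Cartier divisor on $\oP$. By normality, the relative section rings of the two divisors agree. Taking $\Proj$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Over $\Ffl$, take $\varepsilon=1$, $m=0$, $\gamma=\frac12$ and $N=\frac12(\alpha-\tau^*\alpha)-\frac12\kappa$. Then $\mu$ and $\mu_\alpha$ differ by a constant. The isomorphisms of Proposition~\ref{prop:comparison} agree on the generic fiber, so they glue. Choosing $\alpha$ with $\Theta_\alpha$ relatively ample proves (1).

For (2), the class $\Theta_\alpha$ is relatively big and $K_M=0$. By \cite{BCHM}, a $\Theta_\alpha$-MMP with scaling over $B$ ends with a model on which $\Theta_\alpha$ is relatively semiample. The steps are isomorphisms over $U$. They are flops, since vertical divisors come from $B$. The result is a $\bQ$-factorial terminal symplectic variety birational to $M$, and hence smooth \cite[Proposition 6.5]{GLR}. Let $M_\alpha$ be its contraction by $\Theta_\alpha$, which is small for the same reason. Proposition~\ref{prop:comparison} gives $\oP_\alpha\simeq M_\alpha\times_B\Ffl$.

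By \cite[Corollary 1.1.5]{BCHM}, any rational polytope in $V_{\mathbb R}$ is covered by finitely many polytopes, on each of which $\Theta_\alpha$ is relatively nef on a fixed model. The classes $\Theta_\alpha$ fill an affine hyperplane in $N^1(M/B)$ not passing through the origin. So interior points of these polytopes give relatively ample classes. This proves (2).

Under the hypothesis of (3), every $Y_b$ is $\bQ$-factorial \cite{MV}. By the first paragraph of the preceding proof, $\alpha-\tau^*\alpha$ has multidegree zero on every fiber. Thus $\oP_\alpha=\oP_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:global}, we may assume that $\ell$ lies in a plane $\Pi\subset Y_b$. Choose $\alpha\in V$ with $\Theta_\alpha$ relatively ample, and put $k=\alpha\cdot\Pi$. If $h$ is the hyperplane class, then $3\Pi-h^2\in V$ and $(3\Pi-h^2)\cdot\Pi=8$. After perturbing $\alpha$, we may therefore assume that $k\notin\bZ$.

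Let $\hC\to T\times\bP^2$ be the scheme of lines in the fibers of the conic bundle. Locally it parametrizes linear forms $\varphi$, up to scale, that divide the ternary form $A$. Writing $A=\varphi\psi$, the matrices
\[
e_i=\begin{pmatrix}0&\psi_i\\ \varphi_i&0\end{pmatrix}
\]
define a representation of $\Lambda$, and so a morphism $\rho\colon\hC\to\tC_T$. Where $A\neq0$, this representation identifies $\sL$ with the quotient by $\ker\varphi$ of the rank three bundle $\sO^2\oplus\sO(-1)$. Hence the Pl\"ucker class $\eta$ pulls back under $\hC\to F(X)$ to $\sL+H$ there.

Consider the same construction over the space $\bA^6$ of all ternary forms. There $\Spec\Lambda_0$ is Cohen--Macaulay and smooth in codimension one, hence normal. So it is the cone over $\bP^2\times\bP^2$ formed by the tensors $\varphi\otimes\psi$, and $\rho$ is its standard small resolution. In particular $R\rho_*\sO=\sO$, and $\rho$ is an isomorphism where $A\ne0$.

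Our $\hC$ is the zero locus of a section of a rank three bundle on a $\bP^2$-bundle, and it has the expected dimension $\dim T+1$. By the Koszul resolution and base change, $R\rho_*\sO_{\hC}=\sO_{\tC_T}$.

The only nontrivial fiber of $\rho$ over $(\ell,b)$ is $\Pi^\vee$, on which $\alpha-k\eta$ has degree zero. By the exponential sequence and the vanishing of $R^1\rho_*\sO$, a multiple of $\alpha-k\eta$ is trivial in an analytic neighborhood of $\Pi^\vee$. Its pushforward is therefore invertible along the fiber over $(\ell,b)$. After shrinking $T$, we obtain a $\bQ$-line bundle $N_1$ on $\tC_T$ that equals $\alpha-k\eta$ on the generic curve. Put $N_0=\frac12(N_1-\tau^*N_1)$. Since $\alpha$ is anti-invariant on the generic curve, we have $\alpha=N_0+k\kappa$ there.

As $k\notin\bZ$, we can write $\varepsilon k=2m+\gamma$ with $\varepsilon=\pm1$, $m\in\bZ$ and $0<\gamma<1$. Proposition~\ref{prop:comparison}, with $N=\varepsilon N_0$, gives $M\times_BT\simeq\oP$.
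\end{proof}

\end{document}
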